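\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\QMt}{\widetilde{\mathrm{QM}}}
\newcommand{\Bow}{\mathrm{Bow}}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\lVert #1\rVert_{\mathrm{Bow}}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }

\title[Quasimorphisms and weak Bowen functions]
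{Quasimorphisms and weak Bowen functions:\\ a direct proof of the isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrasco and Rodriguez Hertz proved that the quasimorphisms of the fundamental
group of a compact negatively curved space, modulo bounded functions, form a
Banach space isomorphic to that of antisymmetric weak Bowen functions for the
geodesic flow, modulo Liv\v{s}ic coboundaries. We give a short proof, valid for
all compact locally $\CAT$ spaces and all invariant measures of full support.
Both the isomorphism and its inverse are obtained by averaging. The proof uses
only comparison geometry and weak-$*$ compactness, and needs no symbolic coding,
periodic orbits or equilibrium states.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This note concerns a theorem of Carrasco and Rodriguez Hertz \cite{CRH}, which
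describes every quasimorphism of the fundamental group of a compact negatively
curved space by a function on its geodesic flow. A \emph{quasimorphism} of a
group $\Gamma$ is a map $L:\Gamma\to\R$ with finite defect
\[
 \norm{\delta L}=\sup_{\gamma,\eta\in\Gamma}|L(\gamma\eta)-L(\gamma)-L(\eta)|.
\]
Modulo bounded functions and homomorphisms, quasimorphisms make up the kernel of
the comparison map $H^2_{\mathrm b}(\Gamma;\R)\to H^2(\Gamma;\R)$, so the
theorem gives a dynamical model for this kernel. We recall the two spaces
involved.

\runin{Unbounded quasimorphisms}
Let $S$ be a finite generating set of $\Gamma$. The space $\QM(\Gamma)$ of
quasimorphisms carries the norm $\norm{L}=\max_S|L|+\norm{\delta L}$, and
\[
 \QMt(\Gamma)=\QM(\Gamma)/\ell^\infty(\Gamma)
\]
carries the quotient norm.

\runin{Weak Bowen functions}
Let $M$ be a closed hyperbolic manifold, $(g_t)$ the geodesic flow on $X=T^1M$,
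and $\mu$ the Liouville measure. Write
\[
 S_T\phi(x)=\int_0^T\phi(g_tx)\,dt,\qquad
 d_T(x,y)=\max_{0\le t\le T}d_X(g_tx,g_ty),
\]
and fix a small scale $\eps>0$. For the Sasaki metric $d_X$, any $\eps$ below
the injectivity radius of $M$ will do.

\begin{definition}\label{def:bowen}
A function $\phi\in L^\infty(\mu)$ is a \emph{weak Bowen function} if there is
$K$ such that, for $\mu\otimes\mu$-almost every $(x,y)$ and all $T>0$,
\begin{equation}\label{eq:bowen}
 d_T(x,y)\le\eps\quad\Longrightarrow\quad |S_T\phi(x)-S_T\phi(y)|\le K.
\end{equation}
The least such $K$ is denoted by $\norm{\phi}_B$. These functions form a space
$\Bow_\mu(X)$, normed by $\bnorm{\phi}=\norm{\phi}_\infty+\norm{\phi}_B$.
\end{definition}

\begin{definition}\label{def:cob}
A function $\phi\in L^\infty(\mu)$ is a \emph{Liv\v{s}ic coboundary} if there is
$u\in L^\infty(\mu)$ such that $u(g_tx)-u(x)=S_t\phi(x)$ for almost every $x$
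and all $t\in\R$. We write $\phi\sim\psi$ when $\phi-\psi$ is a coboundary.
\end{definition}

Equivalently, $u$ is Lipschitz along almost every orbit and
$\phi=\frac{d}{dt}\big|_{t=0}u\circ g_t$ almost everywhere. This is the sense in
which the transfer functions of \cite{CRH} are differentiable along the flow.

Let $I:X\to X$ be the reversal of geodesics. A weak Bowen function is
\emph{antisymmetric} if $\phi\circ I\sim-\phi$. The space of such functions is
$\Bow^a_\mu(X)$, and its quotient by coboundaries is given the seminorm
$\bnorm{[\phi]}=\inf_{\psi\sim\phi}\bnorm{\psi}$.

\begin{maintheorem}[{\cite[Theorem A]{CRH}}]\label{thm:A}
If $M$ is a closed hyperbolic manifold and $\Gamma=\pi_1(M)$, then
$\QMt(\Gamma)$ and $\Bow^a_\mu(X)/{\sim}$ are isomorphic Banach spaces.
\end{maintheorem}

We prove the general form of this result, also stated in \cite{CRH}, in which
$M$ is a compact locally $\CAT$ space and $\mu$ is any invariant probability of
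full support (Theorem~\ref{thm:general}). The results of that paper on
equilibrium states and limit theorems are not treated here.

\runin{The argument}
The proof in \cite{CRH} moves from the group to periodic orbits, from there
through a Markov coding \cite{CLT} to words and quasicocycles on a subshift,
and back to the flow through the natural extension and a suspension. Along the
way it develops a measurable Liv\v{s}ic theorem. We replace this chain by one
relation. Fix a point $o$ in the universal cover, and say that $\phi$
\emph{represents} $f:\Gamma\to\R$ if the integral of $\phi$ over almost every
geodesic segment from near $o$ to near $\gamma o$ is $f(\gamma)$, up to a
bounded error. The theorem follows from three facts.
\begin{enumerate}
\item If $\phi$ represents $f$, then $\phi$ is a coboundary exactly when $f$ is
bounded.
\item Every quasimorphism is represented by a weak Bowen function.
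\item Every weak Bowen function represents some $f$, and the odd part of $f$ is
a quasimorphism.
\end{enumerate}
Fact (3) holds with a norm bound and without assuming antisymmetry. For this
reason we never have to estimate a transfer function, or to show beforehand that
coboundaries form a closed subspace. Thus no closing lemma or specification
property is needed.

\runin{Earlier work}
The individual devices have precedents. The averages used for (2) are a
continuous-time version of those defined on a subshift in \cite[\S6.6]{CRH}.
There the limit comes from Koml\'os' theorem, following an argument of
Burkholder. We take a weak-$*$ limit instead, as in the classical proof that
amenable groups have no bounded cohomology \cite{Joh}. The passage from a
quasimorphism to a quasicocycle by means of a fundamental domain is standard,
and appears for instance in \cite{CRH2}. The formula for the transfer function
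in (1) is a familiar one from the circle of ideas around the
Gottschalk--Hedlund theorem \cite{GH}.

Producing quasimorphisms by integration along geodesics goes back to Barge and
Ghys \cite{BG} for $1$-forms, and to Hamenst\"adt \cite{Ham} for antisymmetric
H\"older data; see also Picaud \cite{Pic}. For \emph{continuous} Bowen
functions, coarse weights on pairs of points are constructed by Dilsavor and
Thompson \cite{DT} and by Cantrell, Mart\'inez-Granado and Reyes \cite{CMR}.
Our proof of (3) adapts this idea to functions defined almost everywhere. In the
other direction, Cuneo \cite{Cun} approximates almost additive sequences by
Birkhoff sums of continuous functions, but with sublinear rather than bounded
error. The symbolic theory of \cite{CRH} is pursued in \cite{CCCR}. We know of
no proof of Theorem~\ref{thm:A} other than the original one.

\section{Geodesic flow on negatively curved spaces}

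\subsection{Geodesic flows}
From now on $M$ is a compact, locally $\CAT$ geodesic space and
$\Gamma=\pi_1(M)$. The universal cover $(Y,d)$ is a proper $\CAT$ space on which
$\Gamma$ acts freely, properly and cocompactly by isometries. Besides the
$\CAT$ inequality, we use two textbook facts \cite[II.2.2, III.H.1.2]{BH}.
\begin{itemize}
\item The distance between two affinely parametrized geodesic segments is a
convex function of the parameter.
\item There is $\Delta>0$ such that each side of a geodesic triangle lies within
distance $\Delta$ of the union of the other two. By connectedness of a side,
some point then lies within $\Delta$ of all three sides.
\end{itemize}

A \emph{line} is an isometric embedding $c:\R\to Y$. Let $X$ be the space of
lines, with the topology of locally uniform convergence, modulo $\Gamma$. It is
compact and metrizable, and we fix any compatible metric $d_X$. The geodesic
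flow and the reversal are induced by
\[
 (g_tc)(s)=c(s+t),\qquad (Ic)(s)=c(-s).
\]
For a manifold, this is the usual flow on $T^1M$.

Put $\lambda=\inf\{d(p,\gamma p):p\in Y,\ \gamma\ne1\}>0$. We require the scale
$\eps$ to be so small that, whenever $d_X(x,y)\le\eps$, the footpoints of $x$
and $y$ in $M$ are less than $\lambda/2$ apart.

\subsection{Weak Bowen functions and antisymmetry}
Let $\mu$ be a flow-invariant Borel probability on $X$ of full support.
Definitions~\ref{def:bowen} and~\ref{def:cob} apply unchanged. We always choose
a Borel representative of $\phi$ bounded by $\norm{\phi}_\infty$. By invariance
and Fubini's theorem, a different choice changes the function
$T\mapsto S_T\phi(x)$ only for a null set of $x$.

If $I$ does not preserve $\mu$-null sets, then $\phi\circ I$ is not an element
of $L^\infty(\mu)$, and antisymmetry needs an interpretation. We use the measure
$\bar\mu=\frac12(\mu+I_*\mu)$, which has full support and is invariant under
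both the flow and $I$.

\begin{definition}\label{def:anti}
A function $\phi\in\Bow_\mu(X)$ is \emph{antisymmetric} if there is
$\psi\in\Bow_{\bar\mu}(X)$ such that $\phi\sim\psi$ with respect to $\mu$, and
$\psi\circ I\sim-\psi$ with respect to $\bar\mu$.
\end{definition}

When $I$ preserves $\mu$-null sets, as for the Liouville measure, this is just
the condition $\phi\circ I\sim-\phi$. Theorem~\ref{thm:A} is therefore a special
case of the following.

\begin{theorem}\label{thm:general}
Let $M$ be a compact locally $\CAT$ space with fundamental group $\Gamma$, and
let $\mu$ be a flow-invariant probability on $X$ of full support. Then
$\Bow^a_\mu(X)/{\sim}$ is a Banach space, and there is a Banach isomorphism
\[
 \Psi:\QMt(\Gamma)\longrightarrow\Bow^a_\mu(X)/{\sim}.
\]
\end{theorem}

\subsection{Orbits that follow a group element}
Fix a point $o\in Y$ lying on a line. Let $D$ be the diameter of $M$, so that
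every point of $Y$ is within $D$ of $\Gamma o$, and put $R=D+2\Delta+1$. Below,
$C$ and $C_r$ denote constants that may change from line to line. They depend
only on $M,d_X,\eps,S,o$ and the subscript.

For $r\ge R$, $\gamma\in\Gamma$ and $T\ge0$, define the open set
\[
 U_r(\gamma,T)=\{x\in X:\ x\text{ has a lift $c$ with }
 d(c(0),o)<r,\ d(c(T),\gamma o)<r\}.
\]
The next lemma collects standard geometry. Part (1) is obvious for manifolds;
for a much more general result see \cite{Ont}.

\begin{lemma}\label{lem:geom}\leavevmode
\begin{enumerate}
\item For each $T\ge0$, the sets $U_R(\gamma,T)$, $\gamma\in\Gamma$, cover $X$.
For each $\gamma$ there is $T_\gamma\ge0$ such that
$U_R(\gamma,T_\gamma)\neq\emptyset$.
\item If $x\in U_r(\gamma,T)$ and $d_T(x,y)\le\eps$, then
$y\in U_{r+\lambda}(\gamma,T)$.
\item For each $r\ge R$ there is a positive integer $\tau$ with the following
property. If $x\in U_r(\gamma,T)$ and $y\in U_r(\gamma,T')$, then
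$|T-T'|\le4r$. If moreover $T>2\tau$, then
\[
 d_{T-2\tau}(g_\tau x,g_{\tau+s}y)\le\eps
 \quad\text{for some rational }s\in[-2r,2r].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sets cover $X$ because $R>D$. Let $b$ be a line with $b(0)=o$. By
thinness of triangles, $o$ is within $\Delta$ of $[p_n,\gamma o]$ for some
$p_n\in\{b(\pm n)\}$. In the same way, $\gamma o$ is within $\Delta$ of
$[p_n,q_n]$ for some $q_n\in\{\gamma b(\pm n)\}$. By convexity, $[p_n,q_n]$
passes within $2\Delta$ of both $o$ and $\gamma o$. Its endpoints leave every
compact set as $n\to\infty$, so a subsequence converges to a line passing within
$2\Delta<R$ of both points. Orient and parametrize this line suitably.

(2) Let $c$ be a lift of $x$ as in the definition of $U_r(\gamma,T)$, and $c'$ a
lift of $y$ with $d(c(0),c'(0))<\lambda/2$. Two points of $Y$ at distance
exactly $\lambda/2$ project to points at the same distance in $M$. Hence
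$d(c(t),c'(t))$ cannot reach $\lambda/2$ for $t\in[0,T]$.

(3) Take lifts $c,c'$ with $d(c(0),c'(0))<2r$ and $d(c(T),c'(T'))<2r$. Let
$\sigma:[0,\ell]\to Y$ be the geodesic from $c(0)$ to $c'(T')$. Both $T$ and
$T'$ are within $2r$ of $\ell$, which gives the first claim.

Suppose that two geodesics start at one point and are at most $4r$ apart at time
$m$. By comparison with an isosceles hyperbolic triangle, their distance $h(t)$
at time $t\in[0,m]$ satisfies
\[
 h(t)\le2\sinh\frac{h(t)}2\le2\,\frac{\sinh t}{\sinh m}\,\sinh 2r\le e^{2r+t-m}.
\]
Apply this to $c$ and $\sigma$ with $m=\min(T,\ell)$, and to $\sigma$ and $c'$,
run backwards from $c'(T')$, with $m=\min(T',\ell)$. Writing $s_0=T'-\ell$, we
obtain
\[
 d(c(t),c'(t+s_0))\le e^{4r}(e^{t-T}+e^{-t})\qquad(2r\le t\le T-2r).
\]
By compactness of $X$, there is $n$ such that two lines which stay within $1/n$
of each other during $[-n,n]$ project to $\eps$-close points. Choose an integer
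$\tau\ge n+2r$ with $2e^{4r+n-\tau}\le1/(2n)$, and a rational $s\in[-2r,2r]$
within $1/(2n)$ of $s_0$. Then $d(c(t),c'(t+s))\le1/n$ for
$t\in[\tau-n,T-\tau+n]$, and the second claim follows.
\end{proof}

\section{Functions on the group and Liv\v{s}ic cohomology}

For $f:\Gamma\to\R$ write $\check f(\gamma)=f(\gamma^{-1})$. A quasimorphism
satisfies $|L(1)|\le\norm{\delta L}$, and hence
$|L+\check L|\le2\norm{\delta L}$. Writing $\gamma$ as a word in $S^{\pm1}$, we
get
\begin{equation}\label{eq:eval}
 |L(\gamma)|\le C_\gamma\norm{L}.
\end{equation}

\begin{lemma}\label{lem:banach}
$\QMt(\Gamma)$ is a Banach space.
\end{lemma}

\begin{proof}
A Cauchy sequence in $\QM(\Gamma)$ converges pointwise by \eqref{eq:eval}. It
then converges in norm, since the norm is lower semicontinuous for pointwise
convergence. If $b$ is bounded, the inequality
$|b(\gamma^n)-nb(\gamma)|\le n\norm{\delta b}$ gives
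$\sup|b|\le\norm{\delta b}$. So $\ell^\infty(\Gamma)$ is closed in
$\QM(\Gamma)$.
\end{proof}

\begin{definition}\label{def:rep}
A function $\phi\in L^\infty(\mu)$ \emph{represents} $f:\Gamma\to\R$, with
respect to $\mu$, if there are constants $(K_r)_{r\ge R}$ such that, for all
$r\ge R$, $\gamma\in\Gamma$ and $T\ge0$,
\begin{equation}\label{eq:rep}
 |S_T\phi-f(\gamma)|\le K_r\qquad\mu\text{-a.e.\ on }U_r(\gamma,T).
\end{equation}
\end{definition}

This relation is linear in the pair $(\phi,f)$. Since $\mu\le2\bar\mu$, it holds
for $\mu$ whenever it holds for $\bar\mu$. A coboundary represents the zero
function, so by the next lemma coboundaries are weak Bowen functions.

\begin{lemma}\label{lem:rep}
Suppose that $\phi$ represents $f$ with respect to $\mu$. Then:
\begin{enumerate}
\item $\phi$ is a weak Bowen function, and $\norm{\phi}_B\le2K_{R+\lambda}$;
\item $\phi$ is a coboundary if and only if $f$ is bounded;
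\item $\phi\circ I$ represents $\check f$ with respect to $I_*\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Discard a null set outside which \eqref{eq:rep} holds for $r=R+\lambda$, all
$\gamma$ and all rational $T$. If $d_T(x,y)\le\eps$, then $x$ and $y$ lie in a
common set $U_{R+\lambda}(\gamma,T)$, by Lemma~\ref{lem:geom}(1) and~(2). This
gives \eqref{eq:bowen} with $K=2K_{R+\lambda}$ for rational $T$. For other $T$,
approximate from below.

(2) By Lemma~\ref{lem:geom}(1) and full support, $f$ is bounded if and only if
$\sup_{T\ge0}\norm{S_T\phi}_\infty$ is finite. This supremum is finite for a
coboundary. Conversely, suppose that it is finite. By continuity in $T$, the
invariant set where $\sup_{T\ge0}|S_T\phi(x)|<\infty$ has full measure, and on
this set
\[
 u(x)=-\limsup_{T\to\infty}S_T\phi(x)
\]
is measurable and essentially bounded. Letting $T\to\infty$ in
$S_{t+T}\phi(x)=S_t\phi(x)+S_T\phi(g_tx)$ gives $u(g_tx)-u(x)=S_t\phi(x)$.

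(3) The involution $I\circ g_T$ exchanges $U_r(\gamma,T)$ with
$U_r(\gamma^{-1},T)$ and $\mu$ with $I_*\mu$. Moreover,
$S_T(\phi\circ I)=(S_T\phi)\circ I\circ g_T$.
\end{proof}

\section{The potential associated to a quasimorphism}

\begin{proposition}\label{pro:potential}
Every $L\in\QM(\Gamma)$ is represented by some $\phi\in\Bow_\mu(X)$ with
$\bnorm{\phi}\le C\norm{L}$.
\end{proposition}

\begin{proof}
Choose a Borel fundamental domain that contains $o$ and lies in the closed ball
of radius $D$ about $o$. It defines an equivariant Borel map $\kappa:Y\to\Gamma$
with $\kappa(o)=1$ and $d(p,\kappa(p)o)\le D$. The function
$F(p,q)=L(\kappa(p)^{-1}\kappa(q))$ is $\Gamma$-invariant, and satisfies
$F(o,\gamma o)=L(\gamma)$ and
\begin{equation}\label{eq:F1}
 |F(p,z)-F(p,q)-F(q,z)|\le\norm{L}.
\end{equation}
If $d(p,q)\le r$, then $\kappa(p)^{-1}\kappa(q)$ lies in a finite set depending
only on $r$, so $|F(p,q)|\le C_r\norm{L}$ by \eqref{eq:eval}. Together with
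\eqref{eq:F1}, this gives
\begin{equation}\label{eq:F2}
 |F(p,q)-F(p',q')|\le C_r\norm{L}
 \qquad\text{if }d(p,p'),\ d(q,q')\le r.
\end{equation}

For a line $c$, abbreviate $a(s,t)=F(c(s),c(t))$ and set
\[
 \phi_N(c)=\frac1N\int_0^N\bigl(a(0,t)-a(1,t)\bigr)\,dt,\qquad N=1,2,\dots
\]
These are $\Gamma$-invariant Borel functions, so they descend to $X$. By
\eqref{eq:F2}, there is $B\le C\norm{L}$ such that $|a(s,t)-a(s+1,t)|\le B$ for
all $c,s,t$. In particular $|\phi_N|\le B$.

Let $x\in U_r(\gamma,T)$, with lift $c$ as in the definition of this set. Then
\[
 S_T\phi_N(x)=\int_0^T\frac1N\int_s^{s+N}\bigl(a(s,t)-a(s+1,t)\bigr)\,dt\,ds.
\]
Replacing the interval $[s,s+N]$ by $[0,N]$ changes the right side by at most
$BT^2/N$. After this replacement we may integrate first in $s$, and that
integral telescopes:
\[
 \int_0^T\bigl(a(s,t)-a(s+1,t)\bigr)\,ds
 =\int_0^1\bigl(a(s,t)-a(T+s,t)\bigr)\,ds.
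\]
By \eqref{eq:F1}, the last integrand is within $\norm{L}$ of $a(s,T+s)$. By
\eqref{eq:F2}, this in turn is within $C_r\norm{L}$ of
$F(o,\gamma o)=L(\gamma)$. Therefore
\begin{equation}\label{eq:approx}
 |S_T\phi_N-L(\gamma)|\le C_r\norm{L}+BT^2/N\qquad\text{on }U_r(\gamma,T).
\end{equation}

Let $\phi$ be the weak-$*$ limit in $L^\infty(\mu)$ of a subsequence of
$(\phi_N)$, so that $\norm{\phi}_\infty\le B$. Since $\mu$ is invariant, $S_T$
is the adjoint of the operator $h\mapsto\int_0^Th\circ g_{-t}\,dt$ on
$L^1(\mu)$, and is thus weak-$*$ continuous. Integrating \eqref{eq:approx} over
an arbitrary Borel subset of $U_r(\gamma,T)$ and passing to the limit, we obtain
\eqref{eq:rep} for $f=L$, with $K_r=C_r\norm{L}$. Lemma~\ref{lem:rep}(1) now
bounds $\norm{\phi}_B$.
\end{proof}

\section{The quasimorphism associated to a potential}

Fix times $T_\gamma$ as in Lemma~\ref{lem:geom}(1). The open set
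$V_\gamma=U_R(\gamma,T_\gamma)$ is nonempty, so it has positive measure. For
$\phi\in\Bow_\mu(X)$ define
\[
 f_\phi(\gamma)=\frac1{\mu(V_\gamma)}\int_{V_\gamma}S_{T_\gamma}\phi\,d\mu,
 \qquad
 L_\phi=\tfrac12\bigl(f_\phi-\check f_\phi\bigr).
\]
Both depend linearly on $\phi$.

\begin{proposition}\label{pro:function}
The function $\phi$ represents $f_\phi$, with $K_r\le C_r\bnorm{\phi}$.
\end{proposition}

\begin{proof}
Since $\mu$ is invariant, almost every pair $(x,y)$ has the property that
\eqref{eq:bowen} holds, with $K=\norm{\phi}_B$, for all the pairs $(g_sx,g_ty)$
with $s,t$ rational. Take such a pair with $x\in U_r(\gamma,T)$ and
$y\in V_\gamma\subset U_r(\gamma,T_\gamma)$, and apply Lemma~\ref{lem:geom}(3).
We claim that
\[
 |S_T\phi(x)-S_{T_\gamma}\phi(y)|\le\norm{\phi}_B+(4\tau+8r)\norm{\phi}_\infty.
\]
If $T\le2\tau$, this holds because $T+T_\gamma\le4\tau+4r$. Otherwise
$S_{T-2\tau}\phi(g_\tau x)$ and $S_{T-2\tau}\phi(g_{\tau+s}y)$ differ by at most
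$\norm{\phi}_B$. The first is within $2\tau\norm{\phi}_\infty$ of $S_T\phi(x)$,
and the second is within $(2\tau+8r)\norm{\phi}_\infty$ of
$S_{T_\gamma}\phi(y)$. This proves the claim. By Fubini's theorem, for almost
every $x\in U_r(\gamma,T)$ we may average it over $y\in V_\gamma$, which gives
\eqref{eq:rep}.
\end{proof}

\begin{proposition}\label{pro:qm}
For every $\phi\in\Bow_\mu(X)$, the function $L_\phi$ is a quasimorphism, and
$\norm{L_\phi}\le C\bnorm{\phi}$.
\end{proposition}

\begin{proof}
Put $r=R+\Delta+D$. Suppose that $\alpha,\beta,\zeta\in\Gamma$, and that
$\zeta o$ is within $\Delta+D$ of $[\alpha o,\beta o]$. By
Lemma~\ref{lem:geom}(1), there are a line $c$ and $T\ge0$ with
$d(c(0),\alpha o)<R$ and $d(c(T),\beta o)<R$. By convexity,
$d(c(s),\zeta o)<r$ for some $s\in[0,T]$. The open set
\[
 U_r(\alpha^{-1}\beta,T)\ \cap\ U_r(\alpha^{-1}\zeta,s)\ \cap\
 g_{-s}U_r(\zeta^{-1}\beta,T-s)
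\]
contains the projection of $c$, so it has positive measure. Evaluate the
identity $S_T\phi=S_s\phi+(S_{T-s}\phi)\circ g_s$ at a typical point of this
set. Proposition~\ref{pro:function} yields
\[
 |f_\phi(\alpha^{-1}\beta)-f_\phi(\alpha^{-1}\zeta)-f_\phi(\zeta^{-1}\beta)|
 \le3K_r.
\]
Exchanging $\alpha$ and $\beta$ gives the same inequality for $\check f_\phi$,
and hence it holds for $L_\phi$. Since $L_\phi$ is odd, it can be written as
\begin{equation}\label{eq:tripod}
 \bigl|L_\phi(\alpha^{-1}\beta)-
 \bigl(L_\phi(\zeta^{-1}\beta)-L_\phi(\zeta^{-1}\alpha)\bigr)\bigr|\le3K_r.
\end{equation}

Given $\gamma,\eta\in\Gamma$, choose $\zeta$ such that $\zeta o$ is within
$\Delta+D$ of all three sides of the triangle with vertices
$o,\gamma o,\gamma\eta o$. Apply \eqref{eq:tripod} with $(\alpha,\beta)$ equal
to $(1,\gamma\eta)$, $(1,\gamma)$ and $(\gamma,\gamma\eta)$. The terms
containing $\zeta$ cancel, leaving
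\[
 |L_\phi(\gamma\eta)-L_\phi(\gamma)-L_\phi(\eta)|\le9K_r\le C\bnorm{\phi}.
\]
Finally, $|f_\phi(\gamma)|\le T_\gamma\norm{\phi}_\infty$, which bounds $L_\phi$
on $S$.
\end{proof}

\section{Proof of Theorem A}

We prove Theorem~\ref{thm:general}, which contains Theorem~\ref{thm:A}. The
results of the last three sections hold for every invariant probability of full
support, so we may apply them to $\bar\mu$ as well as to $\mu$.

\begin{lemma}\label{lem:anti}
If $\phi\in\Bow_\mu(X)$ is antisymmetric, then $f_\phi-L_\phi$ is bounded.
\end{lemma}

\begin{proof}
Let $\psi$ be as in Definition~\ref{def:anti}. By
Proposition~\ref{pro:function}, it represents some $f$ with respect to
$\bar\mu$. The $\bar\mu$-coboundary $\psi+\psi\circ I$ represents $f+\check f$,
by Lemma~\ref{lem:rep}(3), and the $\mu$-coboundary $\phi-\psi$ represents
$f_\phi-f$. By Lemma~\ref{lem:rep}(2), both $f+\check f$ and $f_\phi-f$ are
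bounded. Hence so is $f_\phi-L_\phi=\frac12(f_\phi+\check f_\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\phi$ is a coboundary, then $f_\phi$ and $L_\phi$ are bounded, by
Proposition~\ref{pro:function} and Lemma~\ref{lem:rep}(2). So there is a
well-defined linear map
\[
 \Theta:\Bow^a_\mu(X)/{\sim}\longrightarrow\QMt(\Gamma),\qquad
 \Theta[\phi]=[L_\phi].
\]
Proposition~\ref{pro:qm} gives $\norm{\Theta[\phi]}\le C\bnorm{[\phi]}$.

The map $\Theta$ is injective. Indeed, if $L_\phi$ is bounded, then $f_\phi$ is
bounded by Lemma~\ref{lem:anti}, and $\phi$ is a coboundary by
Lemma~\ref{lem:rep}(2).

To see that it is surjective, let $L\in\QM(\Gamma)$.
Proposition~\ref{pro:potential}, applied to $\bar\mu$, gives
$\psi\in\Bow_{\bar\mu}(X)$ representing $L$, with $\bnorm{\psi}\le C\norm{L}$.
The function $\psi+\psi\circ I$ represents the bounded function $L+\check L$, so
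it is a $\bar\mu$-coboundary. Regarded as an element of $\Bow_\mu(X)$, the
function $\psi$ is therefore antisymmetric, and its norm is no larger than
before. It represents both $L$ and $f_\psi$ with respect to $\mu$. Thus $0$
represents $L-f_\psi$, and this difference is bounded. By Lemma~\ref{lem:anti},
$\Theta[\psi]=[L]$.

Set $\Psi=\Theta^{-1}$. We have just seen that $\bnorm{\Psi[L]}\le C\norm{L}$.
Taking the infimum over the class of $L$, and using the bound on $\Theta$, we
conclude that
\[
 C^{-1}\norm{[L]}\le\bnorm{\Psi[L]}\le C\norm{[L]}.
\]
By Lemma~\ref{lem:banach}, the quotient seminorm on $\Bow^a_\mu(X)/{\sim}$ is
thus a complete norm, and $\Psi$ is a Banach isomorphism.
\end{proof}

\begin{remark}
The bounds on $\Psi$ and $\Psi^{-1}$ do not depend on $\mu$. Also, by
Lemma~\ref{lem:rep}(1) and Proposition~\ref{pro:function}, the weak Bowen
functions are exactly those that represent some function on $\Gamma$. Hence the
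space, and its norm up to equivalence, do not depend on $d_X$ or on the small
scale $\eps$. Nor do they change if \eqref{eq:bowen} is required for all $x,y$
in a set of full measure, since Lemma~\ref{lem:rep}(1) is proved in that
stronger form.
\end{remark}

\begin{remark}
As in \cite{CRH}, the isomorphism matches the homogenization of a quasimorphism
with the periodic data of its potential. Let $\gamma$ translate a line $c$ by
$\ell>0$, let $x\in X$ be the projection of $c$, and let $\phi\in\Psi[L]$. For
$r>R+d(o,c(0))$ we have $x\in U_r(\gamma^n,n\ell)$ for all $n\ge1$. By
Lemma~\ref{lem:geom}(2), $|S_{n\ell}\phi(y)-L(\gamma^n)|\le K_{r+\lambda}$ for
almost every $y$ with $d_{n\ell}(x,y)\le\eps$. So along typical orbits that
follow this closed geodesic for $n$ turns, the integral of $\phi$ per turn tends
to $\lim_nL(\gamma^n)/n$.
\end{remark}

\begin{thebibliography}{CCCR}

\bibitem[BG]{BG}
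J.~Barge and \'E.~Ghys, \emph{Surfaces et cohomologie born\'ee}, Invent. Math.
\textbf{92} (1988), 509--526.

\bibitem[BH]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CCCR]{CCCR}
S.~Cantrell, P.~D. Carrasco, E.~Corso and F.~Rodriguez Hertz, \emph{The moduli
space of quasimorphisms on subshifts and its pressure geometry},
arXiv:2610.26778.

\bibitem[CMR]{CMR}
S.~Cantrell, D.~Mart\'inez-Granado and E.~Reyes, \emph{A geometric
correspondence for reparameterizations of geodesic flows}, arXiv:2605.02585.

\bibitem[CRH1]{CRH}
P.~D. Carrasco and F.~Rodriguez Hertz, \emph{Thermodynamic formalism for
quasimorphisms: bounded cohomology and statistics}, arXiv:2504.06054.

\bibitem[CRH2]{CRH2}
P.~D. Carrasco and F.~Rodriguez Hertz, \emph{Thermodynamic formalism for
quasimorphisms: lattices in higher rank semisimple Lie groups},
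arXiv:2603.28535.

\bibitem[CLT]{CLT}
D.~Constantine, J.-F. Lafont and D.~J. Thompson, \emph{Strong symbolic dynamics
for geodesic flows on $\CAT$ spaces and other metric Anosov flows}, J. \'Ec.
polytech. Math. \textbf{7} (2020), 201--231.

\bibitem[Cun]{Cun}
N.~Cuneo, \emph{Additive, almost additive and asymptotically additive potential
sequences are equivalent}, Comm. Math. Phys. \textbf{377} (2020), 2579--2595.

\bibitem[DT]{DT}
C.~Dilsavor and D.~J. Thompson, \emph{Gibbs measures for geodesic flow on $\CAT$
spaces}, arXiv:2309.03297.

\bibitem[GH]{GH}
W.~H. Gottschalk and G.~A. Hedlund, \emph{Topological dynamics}, Amer. Math.
Soc. Colloq. Publ. 36, 1955.

\bibitem[Ham]{Ham}
U.~Hamenst\"adt, \emph{Bounded cohomology and isometry groups of hyperbolic
spaces}, J. Eur. Math. Soc. \textbf{10} (2008), 315--349.

\bibitem[Joh]{Joh}
B.~E. Johnson, \emph{Cohomology in Banach algebras}, Mem. Amer. Math. Soc. 127,
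1972.

\bibitem[Ont]{Ont}
P.~Ontaneda, \emph{Cocompact $\mathrm{CAT}(0)$ spaces are almost geodesically
complete}, Topology \textbf{44} (2005), 47--62.

\bibitem[Pic]{Pic}
J.-C. Picaud, \emph{Cohomologie born\'ee des surfaces et courants
g\'eod\'esiques}, Bull. Soc. Math. France \textbf{125} (1997), 115--142.

\end{thebibliography}

\end{document}
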